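# Certifying the Algorithmic Convergence of Arbitrary Randomized Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random forest is large enough when its error $\mathrm{Err}_t$ is close to the error $\mathrm{err}_\infty$ of the infinite forest trained on the same data. Lopes (2019) showed that the bootstrap measures this gap as $t\to\infty$, provided that the ensemble follows a simplified model and has smooth vote densities. We show that a guarantee of the same asymptotic size can be obtained with no assumptions. We construct a confidence bound for $|\mathrm{Err}_t-\mathrm{err}_\infty|$ that is valid for every ensemble of conditionally i.i.d. classifiers, every test distribution, and every $t$. On regular ensembles, which include Lopes' model, the bound is asymptotically equivalent to the true quantile of the gap. It leads to a stopping rule that certifies accuracy $\epsilon$ with $(z_{\alpha/2}^2\sigma^2+o_P(1))/\epsilon^2$ classifiers, where $\sigma^2$ is the limiting algorithmic variance. No valid rule can improve this constant at any regular ensemble. We also show that the remainder in the confidence bound has the best possible order. The main idea is to inspect the ensemble at a random intermediate size, which allows its bias to be certified by analytic continuation.

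## 1. Introduction

Bagging and random forests (Breiman, 1996, 2001) are Monte Carlo approximations to an ideal classifier, namely the plurality vote of infinitely many randomized classifiers. A user must stop at some finite size $t$, and would like to know that the resulting error $\mathrm{Err}_t$ is within a tolerance $\epsilon$ of the ideal error $\mathrm{err}_\infty$.

The established approach is to estimate the variance of $\mathrm{Err}_t$ over repeated runs. However, even exact knowledge of this variance does not certify convergence. Suppose there are $J$ equally likely test points, and each classifier is correct at each point independently with probability $\frac12+\frac1{2\sqrt t}$. Then $\mathrm{err}_\infty=0$, while $\mathrm{Err}_t$ is close to $16\%$ with variance at most $1/J$.

Existing theory excludes such examples by assuming that the votes of the *infinite* ensemble are smoothly distributed near the decision boundary. The user sees those votes only through noise of size $1/\sqrt t$, which is the very scale at which the assumption matters. Moreover, this noise has an unknown dependence structure, because every test point is evaluated by the same classifiers. The purpose of this paper is to show that convergence can nevertheless be certified, at no first-order cost.

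### 1.1. Contributions and related work

We propose a bound $\hat\epsilon$ that is computed from the votes of one ensemble on $m$ hold-out points.

**Validity.** The bound covers $|\mathrm{Err}_t-\mathrm{err}_\infty|$ with any prescribed probability, for all $t$ and $m$ (Theorem 3.1). There is no condition on the base learner, the feature space, the margins, or the dependence between test points. In particular, the result applies to Breiman's algorithm as it is implemented.

**Efficiency.** If the ensemble happens to be regular, then
$$\hat\epsilon\ \le\ \frac{z\sigma}{\sqrt t}+O_P\Big(\frac1{\sqrt{t\log N}}\Big),\qquad N=\min\{t,\ m/\sqrt t\},$$
where $z\sigma/\sqrt t$ is the asymptotic quantile of the gap (Theorem 3.2).

**Optimality.** The number of classifiers needed to certify accuracy $\epsilon$ is $z_{\alpha/2}^2\sigma^2/\epsilon^2$ to first order, at every regular ensemble (Theorem 3.3). The logarithmic remainder above cannot be improved (Theorem 3.4).

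The proof of validity rests on the following observation. Using a fraction $1/a^2$ of the classifiers multiplies the Monte Carlo noise by $a$, approximately in law. For a fixed realization of the noise, a suitably smoothed statistic is an entire function of $a$, and its value at $a=0$ is the unknown bias. An entire function of controlled growth is unlikely to be tiny at a random point of $[1,2]$ unless it is small at $0$. Since the argument conditions on the whole noise process, the dependence structure plays no role.

**Related work.** The closest work is Lopes (2019), which proves bootstrap consistency in a "first-order model", where each classifier is driven by a single uniform variable. That result also assumes smooth vote densities and a known test distribution. In the binary case, asymptotic bias formulas and variance bounds under smoothness conditions appear in Ng and Jordan (2001), Cannings and Samworth (2017), and Lopes (2020). For regression, where the loss is quadratic, Lopes, Wu and Lee (2020) give non-asymptotic guarantees. Other criteria for choosing $t$ are studied by Hernández-Lobato et al. (2013) and Porvatov et al. (2026).

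When votes are *independent* across test points, inference on $\mathrm{err}_\infty$ is a binomial mixture problem. Assumption-free intervals for such problems are given by Ignatiadis and Wager (2022) and Basu et al. (2023). The recent preprint arXiv:2612.48663 obtains minimax rates and adaptive intervals. Theorem 3.4 is a lower bound of this familiar deconvolution type (cf. Carroll and Hall, 1988). The upper bounds in these works do not cover ensembles, where dependence between test points is the source of $\sigma$.

The goal of combining finite-sample validity with asymptotic efficiency follows Romano and Wolf (2000), who treated a bounded mean. Varying a noise level to learn about bias is the idea behind SIMEX (Cook and Stefanski, 1994). We also use two classical tools: Lindeberg replacement (cf. Chatterjee, 2006), and estimates for the small values of analytic functions (cf. Nazarov, Sodin and Volberg, 2003). The versions we need are proved below.

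### 1.2. Background and setup

**Randomized ensembles.** There are $k\ge2$ classes, and we put $d=k-1$. The training data are held fixed throughout. The $i$th classifier is $Q_i(x)=Q(x,\xi_i)$, where $\xi_1,\xi_2,\dots$ are i.i.d. and $Q$ is a jointly measurable map into the probability vectors on the classes. This allows both hard and soft voting.

**Error rate.** For a test point $\omega=(x,y)$ with law $\nu$, define
$$R_i(\omega)=\big(Q_i(x)_y-Q_i(x)_l\big)_{l\ne y}\in[-1,1]^d,\qquad \bar R_t=\frac1t\sum_{i=1}^tR_i,\qquad \theta(\omega)=\mathbb E R_1(\omega).$$
For $v\in\mathbb R^d$, let $v_{\min}$ be the smallest coordinate and let $\iota(v)=1\{v_{\min}>0\}$. Writing $\nu[f]=\int f\,d\nu$, and counting ties as errors, we have
$$\mathrm{Err}_t=1-\nu[\iota(\bar R_t)],\qquad \mathrm{err}_\infty=1-\nu[\iota(\theta)].$$
The function $\mu=\theta_{\min}$ is the *margin* of the infinite ensemble.

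**Problem formulation.** We observe $R_1,\dots,R_t$ at $m$ i.i.d. points from $\nu$, drawn independently of the classifiers. The empirical measure of these points is $\nu_m$. We seek an upper confidence bound for $|\mathrm{Err}_t-\mathrm{err}_\infty|$.

**Outline.** Section 2 describes the method, Section 3 states the results, and Section 4 discusses scope and limitations. Section 5 concludes, and all proofs are in the appendices.

## 2. Method

Define
$$H(x)=\frac3{2\pi}\int_{-\infty}^x\Big(\frac{\sin y}y\Big)^4dy,\qquad h(v)=\prod_{l=1}^dH(v_l),\qquad g=h(1-h),\qquad w(v)=(1+|v_{\min}|)^{-3}.$$
Here $H$ is a symmetric distribution function, so $h$ is a smooth version of $\iota$. The functions $g$ and $w$ measure proximity to the decision boundary.

The method has parameters $z>0$, $\beta\in(0,1]$ and $\gamma\in(0,\frac12]$. Put
$$N=\min\{t,m/\sqrt t\},\qquad \Lambda=\tfrac\gamma5\log N,\qquad \hat u=\sqrt t\,\bar R_t .$$
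A crude bound is obtained by counting the hold-out points near the boundary:
$$\hat\epsilon_0=\beta^{-2}\big(\nu_m[w(\hat u)]+1/m\big).$$

When $\beta\Lambda\ge1$, let $K=\sqrt{\beta\Lambda}$. Let $\hat\sigma$ be the standard deviation, with divisor $t$, of the numbers
$$\hat\psi_i=\frac{\sqrt t}K\,\nu_m\big[\langle\nabla h(\hat u/K),R_i\rangle\big],\qquad i=1,\dots,t.$$
Thus $\hat\sigma^2/t$ is the bootstrap variance of the linearized smoothed error. The sharp bound is
$$\hat\epsilon_1=\frac1{\sqrt t}\Big(z\hat\sigma+|\hat B|+\frac{(1+z)\hat M}{\beta^2K}\Big),$$
where
$$\hat B=\sqrt t\,\nu_m[\iota(\hat u)-h(\hat u/K)],\qquad \hat M=1+\frac{\sqrt t}K\,\nu_m[w(\hat u/K)].$$

To decide whether $\hat\epsilon_1$ can be trusted, we compare smoothing below and above the noise level. Let
$$\varphi_1(v)=h(Kv)-h(v/K),\qquad \varphi_2(v)=g(Kv)-K^{-2}g(v/K).$$
For $a\in[1,2]$ and $j=1,2$, define
$$T_j(a)=\sqrt t\,\nu_m\big[\varphi_j(\sqrt t\,\bar R_s)\big],\qquad s=\lceil t/a^2\rceil .$$

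---

**Algorithm 1 (Confidence bound for the gap)**

1. If $\beta\Lambda<1$, return $\hat\epsilon=\hat\epsilon_0$.
2. Draw $a$ uniformly from $[1,2]$. If $\max_j|T_j(a)|>e^{-\Lambda}$, return $\hat\epsilon=\hat\epsilon_0$.
3. Otherwise the test *passes*. Return $\hat\epsilon=\min\{\hat\epsilon_0,\hat\epsilon_1\}$.

---

## 3. Main results

### 3.1. Validity for every ensemble

Let $\Phi$ be the standard normal distribution function, and let $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$.

**Theorem 3.1 (Validity).** *There is a constant $C_k$, depending only on $k$, such that for every ensemble, every $\nu$, all $t,m\ge1$, and all values of $(z,\beta,\gamma)$,*
$$\mathbb P\big(|\mathrm{Err}_t-\mathrm{err}_\infty|>\hat\epsilon\big)\le2\Phi(-z)+C_k\beta .$$
*The bound $\hat\epsilon_0$ alone fails with probability at most $C_k\beta$.*

Hence coverage at least $1-\alpha$ is obtained by taking $\beta<\alpha/C_k$ and $2\Phi(-z)=\alpha-C_k\beta$.

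### 3.2. Efficiency for regular ensembles

The next condition concerns only the size of $\hat\epsilon$, and is never needed for coverage.

Let $v_{(2)}$ be the second smallest coordinate of $v$, and put $\rho(v)=\max\{|v_{\min}|,v_{(2)}\}$. When $d=1$, put $\rho=\infty$. Let $\tilde R_i(\omega)$ be the coordinate of $R_i(\omega)$ at the first index where $\theta(\omega)$ is minimal. Let $\Sigma(\omega,\omega')$ be the $2\times2$ covariance matrix of $(\tilde R_1(\omega),\tilde R_1(\omega'))$.

**Assumption 1 (Regularity).** *There are a constant $A$ and a finite measure $\Gamma$ on the $2\times 2$ covariance matrices with entries in $[-1,1]$, such that the following hold for every $r\ge t^{-1/2}$.*

*(a) $\nu(\rho(\theta)\le r)\le Ar^{1+\gamma}$.*

*(b) For all intervals $I,I'\subset[-r,r]$ and all 1-Lipschitz functions $f$ with $|f|\le1$,*
$$\Big|\iint1\{\mu(\omega)\in I,\ \mu(\omega')\in I'\}\,f(\Sigma(\omega,\omega'))\,d\nu(\omega)\,d\nu(\omega')-|I||I'|\int f\,d\Gamma\Big|\le Ar^{2+\gamma}.$$

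In this case we put $\sigma^2=\max\{0,\int\Sigma_{12}\,d\Gamma\}$.

Part (a) says that near-ties among three classes are rare. Part (b) says that the density of the margin and the covariances of the votes do not change abruptly at the boundary. Nothing is required below the scale $t^{-1/2}$, so the margin may be discrete. Appendix G verifies the assumption under the hypotheses of Lopes (2019), and also for smooth binary ensembles that follow no first-order model.

**Theorem 3.2 (Oracle width).** *Suppose that Assumption 1 holds and $\beta\Lambda\ge1$. There is a constant $C'$, depending only on $(k,A,\gamma)$, such that for every $\lambda>0$,*
$$\mathbb P\Big(\sqrt t\,\hat\epsilon>z\sigma+\frac{\lambda(1+z)}{\beta^{5/2}\sqrt{\log N}}\Big)\le C'\big(\lambda^{-1}+N^{-\gamma/25}\big).$$
*If the assumption holds for all $r>0$, then $\sqrt t(\mathrm{Err}_t-\mathrm{err}_\infty)$ converges in law to $\mathcal N(0,\sigma^2)$.*

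**Remark.** The last statement identifies the benchmark. If $m/\sqrt t\to\infty$ and $\beta\to0$ slowly, we obtain a bound with coverage $1-\alpha$ for all ensembles, whose size on regular ones is at most $(z_{\alpha/2}\sigma+o_P(1))/\sqrt t$.

### 3.3. The number of classifiers needed for certification

A stopping rule trains classifiers sequentially and returns a predictor built from them. Let $\tau$ be the total number trained. For $\epsilon,\alpha\in(0,1)$, call the rule *$(\epsilon,\alpha)$-valid* if the following holds for every ensemble and every $\nu$: with probability at most $\alpha$, it stops and returns a predictor whose error differs from $\mathrm{err}_\infty$ by more than $\epsilon$.

---

**Algorithm 2 (Stopping rule)**

Put $\ell=3+\log(1/\epsilon)$ and $\beta=\min\{\alpha/(4C_k),1/\log\ell\}$, and define $z$ by $2\Phi(-z)=\alpha-2C_k\beta$. Use $\lceil t^{2/3}\rceil$ hold-out points with an ensemble of size $t$.

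1. Train a pilot ensemble of size $\lceil1/\epsilon\rceil$. Compute $\hat\sigma$ with $K=\sqrt\Lambda$, or put $\hat\sigma=0$ if $\Lambda<1$. Discard the pilot and its hold-out points.
2. Put $t_1=\lceil(z\hat\sigma+\ell^{-1/3})^2/\epsilon^2\rceil$. For $n=1,2,\dots$, grow a new ensemble to size $2^{n-1}t_1$. For $n=1$ compute $\hat\epsilon$, and for $n\ge2$ compute $\hat\epsilon_0$ with $\beta/n^2$ in place of $\beta$.
3. Return the ensemble as soon as the computed bound is at most $\epsilon$.

---

**Theorem 3.3 (Optimal stopping).**

*(i) Algorithm 2 is $(\epsilon,\alpha)$-valid. It stops almost surely whenever $\nu(|\mu|\le r)=O(r^c)$ as $r\to0$, for some $c>0$.*

*Now fix an ensemble that satisfies Assumption 1 for all $r>0$, and let $\epsilon\to0$.*

*(ii) Algorithm 2 satisfies $\epsilon^2\tau\to z_{\alpha/2}^2\sigma^2$ in probability, and uses $O_P(\epsilon^{-4/3})$ hold-out points.*

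*(iii) Any family of $(\epsilon,\alpha)$-valid rules, even with access to $\nu$, satisfies $\limsup\mathbb P(\epsilon^2\tau\le c)<1$ for every $c<z_{\alpha/2}^2\sigma^2$.*

### 3.4. The logarithmic remainder is necessary

**Theorem 3.4.** *Let $k=2$ and $\kappa^2=6\log\big(100(1+m/\sqrt t)\big)$, and suppose $t\ge4\kappa^2$. Let $\tilde\epsilon$ be any randomized function of the hold-out labels and votes that bounds $|\mathrm{Err}_t-\mathrm{err}_\infty|$ with probability at least $1-\alpha$, for every ensemble and every $\nu$. Then there is an instance satisfying Assumption 1, with $\sigma=0$ and an absolute constant $A$, for which*
$$\mathbb P\Big(\tilde\epsilon\ge\frac1{17\kappa\sqrt t}\Big)\ge0.99-\alpha .$$

If $t^{1/2+c}\le m\le t^{1/c}$ for a fixed $c>0$, then $\kappa^2$ has the same order as $\log N$. The remainder in Theorem 3.2 therefore has the optimal order for fixed $\beta$.

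## 4. Practical considerations

**Cost.** Given the votes, Algorithm 1 takes $O(tmk)$ operations and needs no resampling. Algorithm 2 uses far fewer hold-out points than the order $\epsilon^{-2}$ needed to estimate $\mathrm{Err}_t$ itself.

**Other error rates.** The proof of Theorem 3.1 uses only that the $R_i$ are i.i.d. with values in $[-1,1]^d$. Class-wise errors are covered by conditioning $\nu$ on the label. The gap between the out-of-bag error and its own limit is covered by taking $\nu$ uniform on the training indices, and multiplying $R_i$ by the out-of-bag indicator.

**Limitations.** The constant $C_k$ is effective, but we have not evaluated or optimized it. The sharp branch of Algorithm 1 runs only when $\log N\ge5/(\gamma\beta)$, which is far beyond the sizes used in practice. Thus validity holds at every size, whereas efficiency is a large-sample statement. We report no numerical experiments.

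## 5. Conclusion

The convergence of a randomized voting ensemble can be certified without a model for its classifiers or a smoothness condition on its votes. On regular ensembles, this requires asymptotically the same number of classifiers as a normal approximation with known variance. Two questions remain open: finding a version with practical constants, and determining the best dependence on $k$.

---

# Supplementary Material

## Outline of appendices

Appendix A deduces Theorem 3.1 from two propositions. The first is the core of the paper and is proved in Appendix B. The second is proved in Appendix C. Appendix D treats efficiency, and Appendix E gives the lower bounds. Technical lemmas are collected in Appendix F, and Appendix G discusses Assumption 1.

**Notation.** Constants $C$ depend only on $k$, and constants $C'$ depend only on $(k,A,\gamma)$. We write $|v|$ for the maximum norm. Put $u=\sqrt t\,\theta$ and $S=\hat u-u$. When $\beta\Lambda\ge1$, we have
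$$1\le K^2\le\Lambda,\qquad e^{-\Lambda}\le\min\{\beta,1/K\},\qquad t\ge N\ge e^{10\Lambda}.\tag{1}$$
For a function $v$ of the test point, define
$$\Psi_j(v)=\sqrt t\,\nu[\varphi_j(u+v)],\qquad d\pi=\frac{\sqrt t}K\,w(u/K)\,d\nu,\qquad M=1+\int d\pi .$$
By Lemma F.1, for real $x,y,v$ and any partial derivative $\partial^n$ of order $n\le3$,
$$|\varphi_j(x+iy)|\le Ce^{CK|y|}w(x/K),\qquad|\partial^n\varphi_j(x)|\le CK^nw(x/K),\qquad w\big(\tfrac{x+v}K\big)\le w\big(\tfrac xK\big)(1+|v|)^3.\tag{2}$$
Suppose $V$ is a random function whose coordinates at each $\omega$ are sub-Gaussian with variance proxy at most $C$. Then Minkowski's inequality gives
$$\Big\|\int(1+|V|)^6d\pi\Big\|_{L^3}\le CM.\tag{3}$$
By Hoeffding's inequality, this applies to $S$, and to $\sqrt t(\bar R_s-\theta)$ for $s\ge t/4$.

## Appendix A. Proof of Theorem 3.1

### A.1. The crude bound

We have $|\iota(\hat u)-\iota(u)|\le1\{|u_{\min}|\le|S|\}\le w(u)(1+|S|)^3$. By Markov's inequality,
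$$|\mathrm{Err}_t-\mathrm{err}_\infty|\le\beta^{-1}\nu[w(u)]$$
with probability at least $1-C\beta$. Lemma F.3 with $K=1$ now shows that $\hat\epsilon_0$ fails with probability at most $C\beta$.

### A.2. The sharp bound

Assume $\beta\Lambda\ge1$. It remains to bound the probability that the test passes and $\hat\epsilon_1$ fails. Write
$$\sqrt t(\mathrm{err}_\infty-\mathrm{Err}_t)=B+D+b,\tag{A.1}$$
where
$$B=\sqrt t\,\nu[\iota(\hat u)-h(\hat u/K)],\quad D=\sqrt t\,\nu[h(\hat u/K)-h(u/K)],\quad b=\sqrt t\,\nu[h(u/K)-\iota(u)].$$
Since $\iota$ is scale invariant, Lemma F.1 gives
$$|\iota(v)-h(Kv)|\le2^dg(Kv)\le2^d\varphi_2(v)+CK^{-2}w(v/K).$$
Consequently,
$$|b|\le|\Psi_1(0)|+2^d|\Psi_2(0)|+\frac{CM}K,\qquad|\hat B|\le|T_1(1)|+2^d|T_2(1)|+\frac{C\hat M}K.\tag{A.2}$$

The numbers $\Psi_j(0)$ are deterministic. If $|\Psi_j(0)|>M/K$ for some $j$, then the test passes with probability at most $C\beta$ by Proposition B.1, and we are done.

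Otherwise $|b|\le CM/K$. Let $L$ and $\sigma_K$ be as in Proposition C.1. Outside an event of probability $2\Phi(-z)+C\beta$, we have $|L|\le z\sigma_K+M/K$, and hence
$$\sqrt t\,|\mathrm{Err}_t-\mathrm{err}_\infty|\le z\hat\sigma+|\hat B|+E,$$
where
$$E=M/K+z|\hat\sigma-\sigma_K|+|D-L|+|B-\hat B|+|b|.$$
Proposition C.1 gives $\mathbb EE\le C(1+z)M/K$. So $E\le(1+z)M/(2\beta K)$ with probability at least $1-C\beta$. Since $\sqrt t/m\le1$, Lemma F.3 gives $M\le2\hat M/\beta$ with probability at least $1-C\beta$. On these events $E\le(1+z)\hat M/(\beta^2K)$, and the bound $\hat\epsilon_1$ holds. ∎

## Appendix B. A random ensemble size detects bias

**Proposition B.1.** *Suppose $\beta\Lambda\ge1$ and $|\Psi_j(0)|>M/K$. If $a$ is uniform on $[1,2]$, then $\mathbb P(|T_j(a)|\le e^{-\Lambda})\le C\beta$.*

We use a centered Gaussian process $G$ with the same covariance kernel as $R_1$. To construct it, note that $R_1$ remains jointly measurable when the $\sigma$-field of $\xi_1$ is replaced by a suitable countably generated one. Let $(e_n)$ be an orthonormal basis of the corresponding $L^2$ space, and put
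$$G(\omega)=\sum_n\mathcal N_n\,\mathbb E[(R_1(\omega)-\theta(\omega))e_n(\xi_1)],$$
with $\mathcal N_n$ i.i.d. standard normal. The series converges almost surely for each $\omega$. It defines a jointly measurable process whose coordinates have variance at most 1.

**Lemma B.2.** *Fix a smooth function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. For every fixed $a\in[1,2]$ and $\eta\in(0,1]$,*
$$\Big|\mathbb E\chi\Big(\frac{T_j(a)}{\eta M}\Big)-\mathbb E\chi\Big(\frac{\Psi_j(aG)}{\eta M}\Big)\Big|\le\frac{CK^6}{\eta^3\sqrt N}.$$

*Proof.* Let $V=\sqrt t(\bar R_s-\theta)$. Given the classifiers, $T_j(a)$ has mean $\Psi_j(V)$ and variance at most $(t/m)\,\nu[\varphi_j(u+V)^2]$. By (2) and (3),
$$\mathbb E\big(T_j(a)-\Psi_j(V)\big)^2\le CKM\sqrt t/m\le CKM/N.\tag{B.1}$$
So we may replace $T_j(a)$ by $\Psi_j(V)$.

Next, replace the summands $(\sqrt t/s)(R_i-\theta)$ of $V$, one at a time, by independent copies of $(\sqrt t/s)G$. At a given step, let $Y$ be either version of the current summand, and let $W$ be the sum of the others. By (2), for $n=1,2,3$, the $n$th derivative of $x\mapsto\Psi_j(W+xY)$ on $[0,1]$ is bounded by $CK^{n+1}t^{-n/2}\,\Xi$, where
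$$\Xi=\int(1+|W|+\sqrt t\,|Y|)^6d\pi .$$
Since $\sqrt t/s\le4/\sqrt t$, the bound (3) gives $\|\Xi\|_{L^3}\le CM$. By the chain rule, the supremum over $[0,1]$ of the absolute third derivative of $x\mapsto\chi(\Psi_j(W+xY)/(\eta M))$ has expectation at most $CK^6\eta^{-3}t^{-3/2}$.

Given $W$, the expected Taylor terms of order at most two depend only on the mean and covariance kernel of $Y$. These agree for the two versions. The $s\le t$ replacements therefore cost at most $CK^6\eta^{-3}t^{-1/2}$.

The resulting sum has the law of $a_sG$, where $a_s=\sqrt{t/s}$ satisfies $|a_s-a|\le4/t$. Finally, (2) and (3) give $\mathbb E|\Psi_j(a_sG)-\Psi_j(aG)|\le CK^2M/t$. ∎

*Proof of Proposition B.1.* Take $G$ independent of $a$, and define $F(\zeta)=\Psi_j(\zeta G)$ for $\zeta\in\mathbb C$. Almost surely $\nu[e^{c|G|}]<\infty$ for every $c$, so (2) shows that $F$ is entire. On the disc $|\zeta|\le4$, it is bounded by
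$$U=M+CK\int(1+|G|)^3e^{CK|G|}\,d\pi .$$
Gaussian moment bounds give $\mathbb EU\le Me^{CK^2}$. Also, $|F(0)|=|\Psi_j(0)|>M/K$.

Apply Lemma F.2 conditionally on $G$, and then use Jensen's inequality. This gives
$$\mathbb E\log\frac U{|F(a)|}\le C\,\mathbb E\log\frac U{|F(0)|}\le C\log\frac{K\,\mathbb EU}M\le CK^2 .$$
The variable $\log(U/|F(a)|)$ is nonnegative. Since $U\ge M$, it is at least $\Lambda-\log2\ge\Lambda/4$ on the event $|F(a)|\le2Me^{-\Lambda}$. By Markov's inequality,
$$\mathbb P\big(|\Psi_j(aG)|\le2Me^{-\Lambda}\big)\le CK^2/\Lambda=C\beta .$$
Now apply Lemma B.2 with $\eta=e^{-\Lambda}$, and average over $a$. By (1), the error is at most $C\Lambda^3e^{-2\Lambda}\le Ce^{-\Lambda}\le C\beta$. Hence $\mathbb P(|T_j(a)|\le Me^{-\Lambda})\le C\beta$, and the claim follows because $M\ge1$. ∎

## Appendix C. Linearization of the smoothed error

Define
$$\psi_i=\frac{\sqrt t}K\,\nu\big[\langle\nabla h(u/K),R_i-\theta\rangle\big],\qquad L=\frac1{\sqrt t}\sum_{i=1}^t\psi_i,\qquad\sigma_K^2=\mathbb E\psi_1^2 .$$
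The $\psi_i$ are i.i.d. and centered, and $|\psi_i|\le CM$.

**Proposition C.1.** *If $\beta\Lambda\ge1$, then*
$$\mathbb E|D-L|+\mathbb E|B-\hat B|+\mathbb E|\hat\sigma-\sigma_K|\le CM/K,$$
*and $\mathbb P(|L|>z\sigma_K+M/K)\le2\Phi(-z)+C\beta$.*

*Proof.* The variable $L$ is the first-order Taylor term of $D$. By Lemma F.1,
$$|D-L|\le CK^{-1}\int(1+|S|)^5d\pi,$$
and (3) applies. The argument for (B.1) gives $\mathbb E|B-\hat B|\le C\sqrt{KM/N}\le CM/K$.

For $\hat\sigma$, recall that the empirical standard deviation is a seminorm bounded by the root mean square. We modify the $\hat\psi_i$ in two steps. Replacing $\nu_m$ by $\nu$ changes each of them by a variable with second moment at most $CM/N$. Replacing $\hat u$ by $u$ then changes each of them by at most $CK^{-1}\int(1+|S|)^4d\pi$.

The resulting numbers differ from the $\psi_i$ by a common constant. Their empirical variance is within $CM^2t^{-1/2}$ of $\sigma_K^2$ in $L^1$. Therefore
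$$\mathbb E|\hat\sigma-\sigma_K|\le CM(N^{-1/2}+K^{-1}+t^{-1/4})\le CM/K.$$

For the last claim, suppose first that $\sigma_K\le Mt^{-1/4}$. Then Chebyshev's inequality bounds the probability by $K^2t^{-1/2}\le C\beta$. Otherwise, the Berry–Esseen theorem bounds it by
$$2\Phi(-z)+\frac{CM}{\sigma_K\sqrt t}\le2\Phi(-z)+Ct^{-1/4}\le2\Phi(-z)+C\beta.\qquad∎$$

## Appendix D. Efficiency

### D.1. Consequences of regularity

**Lemma D.1.** *Suppose Assumption 1 holds and $\beta\Lambda\ge1$. Then $M\le C'$, and for all $a\in[0,2]$,*
$$\mathbb E|\Psi_j(aG)|+|\sigma_K-\sigma|\le C'K^5t^{-\gamma/4}.$$

*Proof.* Part (b) with $f=1$ and $r=1$ bounds the mass of $\Gamma$. It then gives $\nu(|\mu|\le r)\le C'r$ for $r\ge t^{-1/2}$. Integrating this bound and part (a) against the relevant weights yields
$$M\le C',\qquad\sqrt t\,\nu\big[(1+\rho(u)/K)^{-3}\big]\le C'K^{1+\gamma}t^{-\gamma/2}.\tag{D.1}$$

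*Reduction to one coordinate.* Let $\tilde\varphi_j$ be the version of $\varphi_j$ with $d=1$, and let $\tilde G$ be the coordinate of $G$ corresponding to $\tilde R_1$. Put
$$\tilde\Psi_j=\sqrt t\,\nu[\tilde\varphi_j(u_{\min}+a\tilde G)],\qquad\tilde\psi=\frac{\sqrt t}K\,\nu[H'(u_{\min}/K)(\tilde R_1-\mu)].$$
By Lemma F.1(v) and (D.1),
$$\mathbb E|\Psi_j(aG)-\tilde\Psi_j|+\|\psi_1-\tilde\psi\|_\infty\le C'K^2t^{-\gamma/2}.\tag{D.2}$$

*Second moments.* Both $\mathbb E\tilde\Psi_j^2$ and $\mathbb E\tilde\psi^2$ have the form
$$\mathcal I(f)=t\iint f\big(u_{\min}(\omega),u_{\min}(\omega'),\Sigma(\omega,\omega')\big)\,d\nu(\omega)\,d\nu(\omega').$$
The respective functions $f(x,x',\Sigma)$ are
$$\mathbb E\big[\tilde\varphi_j(x+a\zeta)\,\tilde\varphi_j(x'+a\zeta')\big]\qquad\text{and}\qquad K^{-2}H'(x/K)H'(x'/K)\,\Sigma_{12},$$
where $(\zeta,\zeta')\sim\mathcal N(0,\Sigma)$.

In both cases, the function $\Sigma\mapsto\partial_x\partial_{x'}f(x,x',\Sigma)$ has supremum and Lipschitz constant at most
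$$CK^4(1+|x|/K)^{-4}(1+|x'|/K)^{-4}.\tag{D.3}$$
This follows from Lemma F.1(iv). In the first case we also use Gaussian interpolation, by which a derivative in $\Sigma$ costs two further derivatives in $(x,x')$.

Let $I_y=[0,y]$ for $y>0$, and $I_y=[y,0)$ for $y<0$. Then
$$f(x,x',\Sigma)=\iint\operatorname{sgn}(yy')\,\partial_x\partial_{x'}f(y,y',\Sigma)\,1\{x\in I_y,\ x'\in I_{y'}\}\,dy\,dy'.$$
Apply Assumption 1(b) inside this integral, with $r=\max\{1,|y|,|y'|\}/\sqrt t$. The integral of $\max\{1,|y|,|y'|\}^{2+\gamma}$ against (D.3) is at most $CK^9$, because $\gamma\le\frac12$. Hence
$$\Big|\mathcal I(f)-\iiint f\,dx\,dx'\,d\Gamma\Big|\le C'K^9t^{-\gamma/2}.$$

We have $\int\tilde\varphi_1=0$ because $\tilde\varphi_1$ is odd, and $\int\tilde\varphi_2=0$ by a change of variables. So the triple integral vanishes in the first case. In the second case it equals $\int\Sigma_{12}\,d\Gamma$. Taking square roots and using (D.2) completes the proof. ∎

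### D.2. Proof of Theorem 3.2

Fix $a\in[1,2]$. Use Lemma B.2 with $\eta=e^{-\Lambda}/(2M)$, followed by Lemma D.1 and Markov's inequality. Since $t^{-\gamma/4}\le e^{-5\Lambda/4}$, we obtain
$$\mathbb P\big(|T_j(a)|>e^{-\Lambda}\big)\le C'e^\Lambda K^5t^{-\gamma/4}+C'e^{-\Lambda}\le C'e^{-\Lambda/5}=C'N^{-\gamma/25}.\tag{D.4}$$
Thus, outside an event of probability $C'N^{-\gamma/25}$, the test passes and $\max_j|T_j(1)|\le e^{-\Lambda}$. In that case (1) and (A.2) give $|\hat B|\le C\hat M/K$, and so
$$\sqrt t\,\hat\epsilon\le z\sigma+z|\hat\sigma-\sigma|+\frac{C(1+z)\hat M}{\beta^2K}.$$
By (2) and (3), $\mathbb E\hat M\le CM\le C'$. By Proposition C.1 and Lemma D.1,
$$\mathbb E|\hat\sigma-\sigma|\le C'/K.\tag{D.5}$$
Since $K^2=(\beta\gamma/5)\log N$, the first claim follows from Markov's inequality.

For the limit law, take $m=t^2$ and $\beta=1$, so that $K\to\infty$. In (A.1), $b\to0$ by (A.2) and Lemma D.1 with $a=0$. Also, $B\to0$ and $D-L\to0$ in probability, by the bound on $\hat B$ above and Proposition C.1. Finally, the $\psi_i$ are uniformly bounded and $\sigma_K\to\sigma$, so $L$ converges in law to $\mathcal N(0,\sigma^2)$. ∎

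### D.3. Proof of Theorem 3.3(i) and (ii)

Condition on the pilot. By Theorem 3.1, the probability that any stage produces an incorrect bound is at most
$$2\Phi(-z)+C_k\beta\sum_{n\ge1}n^{-2}\le\alpha.$$
At stage $n\ge2$, with current size $t=2^{n-1}t_1$, the expected bound is at most
$$Cn^4\beta^{-2}\big(\nu[w(\sqrt t\,\theta)]+t^{-2/3}\big).$$
Under the margin condition in (i), this tends to zero, so the rule stops almost surely.

For (ii), the bound (D.5) shows that the pilot estimate satisfies $\hat\sigma=\sigma+O_P(\ell^{-1/2})$. At the first stage we have $t_1\ge\ell^{-2/3}\epsilon^{-2}$ and $N\ge t_1^{1/6}$, so $\log N$ is at least of order $\ell$. Theorem 3.2 therefore gives
$$\sqrt{t_1}\,\hat\epsilon\le z\sigma+O_P\big((\log\ell)^{5/2}\ell^{-1/2}\big).$$
On the other hand, $\sqrt{t_1}\,\epsilon\ge z\hat\sigma+\ell^{-1/3}$. Hence the rule stops at the first stage with probability tending to one. Since $z\to z_{\alpha/2}$ and the pilot has size $o(\epsilon^{-2})$, the claim follows. ∎

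## Appendix E. Lower bounds

### E.1. Proof of Theorem 3.3(iii)

We reduce to fixed-width estimation of a normal mean (cf. Wolfowitz, 1950). We may assume $\sigma>0$ and $c>0$. Suppose that $\mathbb P(\epsilon^2\tau\le c)\to1$ along a sequence $\epsilon\to0$, and put $t=\lfloor c/\epsilon^2\rfloor$.

As an auxiliary device, consider Algorithm 1 with $m=t^2$. Fix $\beta$ small enough that the bound in Proposition B.1 is less than $\frac12$. Then $K\to\infty$ and $\sigma_K\to\sigma$.

For fixed $\lambda\in\mathbb R$ and large $t$, let $\mathbb P_\lambda$ give each $\xi_i$ the density $1+\lambda\psi_i/(\sigma_K\sqrt t)$ relative to its original law. The likelihood ratio $\mathcal L_\lambda$ of the first $t$ classifiers satisfies $\mathbb E\mathcal L_\lambda^2\le e^{\lambda^2}$. By the Cauchy–Schwarz inequality and (D.4), the test passes with $\mathbb P_\lambda$-probability tending to one. Likewise, $\mathbb P_\lambda(\tau\le t)\to1$.

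Under $\mathbb P_\lambda$, the function $u$ becomes $u_\lambda=u+\lambda v$, where $v=\mathbb E[(R_1-\theta)\psi_1]/\sigma_K$ satisfies $|v|\le1$. The corresponding value of $M$ stays bounded. Apply Proposition B.1 and (A.2) to the tilted ensemble. Since the test passes with probability greater than $\frac12$, they give
$$\sqrt t\,\nu[\iota(u_\lambda)-h(u_\lambda/K)]\to0 .$$
Also, Taylor's theorem gives $\sqrt t\,\nu[h(u_\lambda/K)-h(u/K)]=\lambda\sigma_K+O(1/K)$. Writing $\mathrm{err}_\infty(\lambda)$ for the ideal error under $\mathbb P_\lambda$, we conclude that
$$\sqrt t\,\big(\mathrm{err}_\infty(0)-\mathrm{err}_\infty(\lambda)\big)\to\lambda\sigma .$$

Choose $q$ with $\sqrt c/\sigma<q<z_{\alpha/2}$, and put $\lambda_j=2jq$ for $j=1,\dots,J$. Let $E_j$ be the event that $\tau\le t$ and the error of the returned predictor is within $\epsilon$ of $\mathrm{err}_\infty(\lambda_j)$. These events are eventually disjoint. By validity, $\mathbb P_{\lambda_j}(E_j)\ge1-\alpha-o(1)$.

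The variables $\mathcal L_{\lambda_j}$ are uniformly integrable. By the central limit theorem, they converge jointly in law to $\exp(\lambda_j\mathcal N-\lambda_j^2/2)$, with $\mathcal N$ standard normal. Therefore
$$J(1-\alpha)\le\lim\mathbb E\max_j\mathcal L_{\lambda_j}=\int\max_j\Phi'(x-\lambda_j)\,dx=1+(J-1)\big(1-2\Phi(-q)\big).$$
Since $2\Phi(-q)>\alpha$, this fails for large $J$. ∎

### E.2. Proof of Theorem 3.4

**Construction.** Let $\xi=(U_1,\dots,U_J)$ consist of independent uniform variables on $[0,1]$. At a feature $x=(j,p)$, the classifier votes for class 1 if $U_j\le p$, and for class 0 otherwise.

To generate a test point, draw independently a uniform $j\in\{1,\dots,J\}$, a fair sign $\eta$, and a variable $\mu$ with density $f$ on $[-1,1]$. Put $y=(1+\eta)/2$ and $p=(1+\eta\mu)/2$. The margin of this point is $\mu$. We compare the densities
$$f_0=\tfrac12,\qquad f_1(\mu)=\tfrac12\Big(1+1\{|\mu|\le\tfrac12\}\,e^{-t\mu^2/2}\sin(\kappa\sqrt t\,\mu)\Big).$$

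For $|\mu|,|\mu'|\le r$, the matrix $\Sigma$ is within $O(r)$ of the matrix with unit diagonal and off-diagonal entry $\eta\eta'1\{j=j'\}$. So under $f_0$, Assumption 1 holds with an absolute constant $A$ and with $\sigma=0$, for every $J$.

**Separation.** Note that $5\le\kappa\le\sqrt t/2$. We have
$$\int_0^\infty e^{-x^2/2}\sin(\kappa x)\,dx=e^{-\kappa^2/2}\int_0^\kappa e^{y^2/2}dy\ge\frac{1-e^{-\kappa^2/2}}\kappa .$$
The part of the first integral beyond $\sqrt t/2$ is at most $e^{-\kappa^2/2}/\kappa$ in absolute value. Hence the two values of $\mathrm{err}_\infty$ differ by at least $1/(4\kappa\sqrt t)$.

**Indistinguishability.** Let $\Delta$ be the total variation distance between the two laws of $(R_1,\dots,R_t)$ at one test point. For $e\in\{-1,1\}^t$, put $p_e(\mu)=\prod_i(1+e_i\mu)/2$. Then
$$\Delta\le\frac14\sum_e\Big|\int_{-1/2}^{1/2}p_e(\mu)\,e^{-t\mu^2/2+i\kappa\sqrt t\mu}\,d\mu\Big|.$$
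For complex $\mu=x+iy$ with $|x|\le\frac12$,
$$\sum_e|p_e(\mu)|=\Big(\frac{|1+\mu|+|1-\mu|}2\Big)^t\le(1+y^2)^t\le e^{ty^2}.$$
So the moduli of the integrands sum to at most $\exp(-\frac12tx^2+\frac32ty^2-\kappa\sqrt t\,y)$.

Shift the contour to height $y_0=\kappa/(3\sqrt t)$. The horizontal side contributes at most $\sqrt{2\pi/t}\,e^{-\kappa^2/6}$. The vertical sides contribute at most $2y_0e^{-t/8}\le t^{-1/2}e^{-\kappa^2/6}$. Thus $\Delta\le t^{-1/2}e^{-\kappa^2/6}$, which implies
$$\Delta\le\frac1{8\kappa\sqrt t},\qquad m\Delta<0.01 .$$

**Conclusion.** Let $J\to\infty$ with $t$ and $m$ fixed. The hold-out points have distinct indices $j$ with probability tending to one. In that case the columns of the array $(R_i(\omega_n))$ are independent of each other and of the labels. So the two laws of the observations are within $m\Delta+o(1)$ in total variation.

Under each density, $\mathrm{Err}_t$ is an average of $J$ bounded i.i.d. variables, and converges in probability to its mean. These two means differ by at most $\Delta$. Hence, under at least one of the densities, the limit of $|\mathrm{Err}_t-\mathrm{err}_\infty|$ is at least $1/(16\kappa\sqrt t)$. Under that density, validity forces $\tilde\epsilon\ge1/(17\kappa\sqrt t)$ with probability at least $1-\alpha-o(1)$. Under $f_0$, this probability is at least $1-\alpha-m\Delta-o(1)$, which exceeds $0.99-\alpha$ for large $J$. ∎

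## Appendix F. Technical lemmas

**Lemma F.1.** *The functions $h$ and $g$ are entire. For $x,y,v\in\mathbb R^d$ and $K\ge1$, the following hold.*

*(i) $w(x+v)\le w(x)(1+|v|)^3$.*

*(ii) $|\iota(x)-h(x)|\le2^dg(x)$.*

*(iii) $|h(x+iy)-\iota(x)|+|g(x+iy)|\le Ce^{C|y|}w(x)$.*

*(iv) The derivatives of $h$ and $g$ of orders $1,2,3$ are bounded by $Cw(x)$. If $d=1$, they are bounded by $C(1+|x|)^{-4}$.*

*(v) Let $x_l=x_{\min}$, let $\mathbf e_l$ be the $l$th basis vector, and let $c\in\{K,1/K\}$. Then*
$$\big|h(c(x+v))-H(c(x_l+v_l))\big|\le C(1+|v|)^3(1+\rho(x)/K)^{-3},$$
$$\big|\nabla h(x/K)-H'(x_l/K)\,\mathbf e_l\big|\le C(1+\rho(x)/K)^{-3}.$$
*The first bound also holds with $g$ and $H(1-H)$ in place of $h$ and $H$.*

*Proof.* (i) This holds because $x\mapsto x_{\min}$ is 1-Lipschitz.

(ii) We have $h\ge2^{-d}$ where $\iota=1$, and $h\le\frac12$ where $\iota=0$.

(iii) For real scalars $x$ and $y$, we have $|H'(x+iy)|\le Ce^{4|y|}(1+|x|)^{-4}$. Integration gives
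$$|H(x+iy)-1\{x>0\}|\le Ce^{5|y|}(1+|x|)^{-3}.$$
Now return to vectors. If $x_{\min}>0$, every factor of $h(x+iy)$ is within $Ce^{5|y|}w(x)$ of 1. Otherwise one factor has modulus at most $Ce^{5|y|}w(x)$, and the others have modulus at most $Ce^{5|y|}$. The bound for $g$ follows from the identity $g=(h-\iota(x))(1-h-\iota(x))$.

(iv) By (i) and (iii), $|h(x+\zeta)-\iota(x)|+|g(x+\zeta)|\le Cw(x)$ for complex $\zeta$ with $|\zeta|\le1$. Here we use that $\iota(x+\operatorname{Re}\zeta)\ne\iota(x)$ only if $|x_{\min}|\le1$. Cauchy's estimates give the first claim. For $d=1$, apply them to $H'$ and to $g'=H'(1-2H)$.

(v) For $d=1$ the differences vanish. For $d\ge2$, the first difference equals
$$H(c(x_l+v_l))\Big(1-\prod_{n\ne l}H(c(x_n+v_n))\Big).$$
Either $x_n\ge\rho(x)$ for every $n\ne l$, or $x_l=-\rho(x)$. The cubic tail bound for $H$ controls the second factor in the first case, and the first factor in the second case. The same two cases handle each coordinate of the gradient, using also the decay of $H'$. Finally, $p\mapsto p(1-p)$ is 1-Lipschitz on $[0,1]$, which gives the statement for $g$. ∎

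**Lemma F.2.** *Let $F$ be entire, with $F(0)\ne0$ and $|F|\le U$ on $|\zeta|\le4$. Then, for an absolute constant $C$,*
$$\int_1^2\log\frac U{|F(a)|}\,da\le C\log\frac U{|F(0)|}.$$

*Proof.* On the open disc, $F/U$ is the product of a zero-free function of modulus at most 1 and finitely many Blaschke factors $4(\zeta-\zeta_0)/(16-\bar\zeta_0\zeta)$. It suffices to prove the inequality, with $U=1$, for each such factor $f$.

If $f$ has no zero in $|\zeta|<3$, then $-\log|f|$ is nonnegative and harmonic there. Harnack's inequality gives $-\log|f(a)|\le-5\log|f(0)|$ for $a\in[1,2]$.

Otherwise $f$ is a Blaschke factor with $|\zeta_0|<3$, so $-\log|f(0)|\ge\log(4/3)$. Also $|f(a)|\ge\frac2{11}|a-\zeta_0|$ on $[1,2]$, so $\int_1^2-\log|f(a)|\,da$ is bounded by an absolute constant. ∎

**Lemma F.3.** *For every $K\ge1$, with probability at least $1-C\beta$,*
$$\nu[w(u/K)]\le\beta^{-1}\big(\nu_m[w(\hat u/K)]+1/m\big).$$

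*Proof.* Write $W=w(u/K)$. We may assume $\nu[W]>1/(\beta m)$. Since $0\le W\le1$, Chebyshev's inequality gives $\nu_m[W]\ge\nu[W]/2$ with probability at least $1-4\beta$.

By Lemma F.1(i), $W\le w(\hat u/K)(1+|S|)^3$. The Cauchy–Schwarz inequality then gives
$$\nu_m[W]^2\le\nu_m[w(\hat u/K)]\ \nu_m[W(1+|S|)^3].$$
Given the hold-out points, the last factor has expectation at most $C\nu_m[W]$. So it is at most $\nu_m[W]/(2\beta)$ with probability at least $1-C\beta$. On both events, $\nu_m[w(\hat u/K)]\ge2\beta\,\nu_m[W]\ge\beta\,\nu[W]$. ∎

## Appendix G. Assessment of Assumption 1

We first give a criterion for part (b). Suppose that for some $r_0>0$, the restriction of $\nu$ to $\{|\mu|<r_0\}$ is the image of $f(v,s)\,dv\,ds$ under a map $\omega(v,s)$, where $dv$ is a finite measure, $|s|<r_0$, and $f$ is bounded. Suppose also that
$$\int|f(v,s)-f(v,0)|\,dv=O(|s|),$$
and that, uniformly over points where the densities are positive,
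$$\mu(\omega(v,s))=s,\qquad\Sigma\big(\omega(v,s),\omega(v',s')\big)=\Sigma_0(v,v')+O(|s|+|s'|).$$
Let $\Gamma$ be the image of $f(v,0)f(v',0)\,dv\,dv'$ under $\Sigma_0$. Then the left side of (b) is $O(r^3)$ for $r<r_0$, and $O(1+r^2)$ in general. Hence (b) holds for all $r>0$ and all $\gamma\le\frac12$.

### G.1. The first-order model

Let $\vartheta(x)=\mathbb EQ_1(x)$. In the model of Lopes (2019), the unit interval is divided into consecutive pieces whose lengths are the coordinates of $\vartheta(x)$. Each classifier votes according to the piece containing a single uniform variable. His density assumption implies that the class-conditional laws of $\vartheta(X)$ have Lipschitz densities on the simplex. We may identify a test point with $(\vartheta,y)$.

For each pair $y\ne l$, consider the polytope of vectors $\vartheta$ for which $l$ is the strongest competitor of $y$. On this polytope $\mu=\vartheta_y-\vartheta_l$. The hyperplane $\{\mu=0\}$ meets its interior, and so contains no facet. Write $\vartheta=v+se$, where $v$ lies in the hyperplane and $e$ is a fixed vector along which $\mu$ has slope 1.

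The indicator of the polytope changes between $v$ and $v+se$ only on a set of $v$ of measure $O(|s|)$. The entries of $\Sigma$ are Lipschitz in $(\vartheta,\vartheta')$, being polynomials in lengths of intersections of intervals. So the criterion applies.

For part (a), the set $\{\rho(\theta)\le r\}$ is covered by finitely many intersections of two transversal slabs of width $O(r)$. It therefore has probability $O(r^2)$.

### G.2. Smooth binary ensembles

Let $k=2$ with hard votes, and suppose the class-conditional feature densities on $\mathbb R^p$ are Lipschitz with compact support. Suppose that the probability $\vartheta(x)$ of a vote for class 1 is $C^2$, with nonzero gradient on $\{\vartheta=\frac12\}$. Suppose finally that
$$\mathbb P(Q_1(x)\ne Q_1(x'))=O(\|x-x'\|).$$

For each label, parametrize a neighborhood of the boundary by the flow of $\pm\nabla\vartheta/(2\|\nabla\vartheta\|^2)$, started from a compact piece of $\{\vartheta=\frac12\}$. The sign is chosen so that the margin at time $s$ equals $s$. The flow and its Jacobian are Lipschitz in $s$, and the last condition makes $\Sigma$ Lipschitz in $(s,s')$. So the criterion applies, while part (a) is vacuous. No other restriction is placed on the joint law of the votes.
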